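\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmA}{Theorem A}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Rbar}{\bar{\mathbb{R}}}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Discrete linear groups and the real field]{A short proof of the dichotomy for expansions of the real field by discrete linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hieronymi, Walsberg, and Xu showed that if the expansion of the real field by an infinite discrete subgroup $\Gamma$ of $\Gl_n(\C)$ does not define the integers, then $\Gamma$ is virtually abelian and the expansion is interdefinable with $(\R,<,+,\cdot,\lambda^{\Z})$ for some $\lambda>0$. We give a short proof that replaces Tits' alternative, Mal'tsev's theorem, and Assouad dimension by a computation with a single minor.
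\end{abstract}

\maketitle

\section{Introduction}

\noindent Write $\Rbar$ for the ordered field of real numbers, and $\lambda^{\Z}$ for the group of integer powers of $\lambda\in\R_{>0}$. Taking real and imaginary parts of entries turns a set of complex matrices into a relation on $\R$. The purpose of this note is to give a simpler proof of the following theorem of Hieronymi, Walsberg, and Xu \cite{HWX}.

\begin{thmA}
For every infinite discrete subgroup $\Gamma$ of $\Gl_n(\C)$, one of the following holds:
\begin{itemize}
\item $(\Rbar,\Gamma)$ defines $\Z$;
\item $(\Rbar,\Gamma)$ and $(\Rbar,\lambda^{\Z})$ are interdefinable for some $\lambda\in\R_{>0}$.
\end{itemize}
The first alternative holds whenever $\Gamma$ is not virtually abelian.
\end{thmA}

\noindent We use one result from model theory, due to Hieronymi \cite[Theorem 1.1]{H10}.

\begin{fact}\label{fact:hier}
If $D\subseteq\R$ is closed and discrete and $f:D^k\to\R$ has somewhere dense image, then $(\Rbar,f)$ defines $\Z$.
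\end{fact}

\noindent Some input of this kind is to be expected. Together with van den Dries' analysis of $(\Rbar,\lambda^\Z)$ in \cite{vdD}, Theorem A for the diagonal group $2^{\Z}\times 3^{\Z}$ already shows that $(\Rbar,2^\Z,3^\Z)$ defines $\Z$, and this was the main application of Fact \ref{fact:hier} in \cite{H10}. Apart from Fact \ref{fact:hier}, we need only linear algebra and the existence of the identity component of an algebraic group.

\medskip\noindent The proof in \cite{HWX} divides into three cases. If $\Gamma$ is not virtually solvable, Tits' alternative \cite{Tits} provides a free subgroup, whose exponential growth forces $\Gamma$ to have positive Assouad dimension, and a theorem of Hieronymi and Miller \cite{HM} then defines $\Z$. If $\Gamma$ is virtually solvable but not virtually abelian, Mal'tsev's triangularization theorem produces a non-diagonalizable element, and $\Z$ is defined using the extension of Fact \ref{fact:hier} in \cite{H11}. Finally, the virtually abelian case is settled by examining eigenvalues.

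\medskip\noindent Our plan is to examine eigenvalues first, for arbitrary $\Gamma$. The first two cases then disappear. Suppose that $(\Rbar,\Gamma)$ does not define $\Z$. In Section \ref{sec:eigen} we deduce from Fact \ref{fact:hier} that the elements of $\Gamma$ are diagonalizable and that all their eigenvalues lie in one discrete subgroup of $\C^\times$. In Section \ref{sec:linear} we show that every linear group with these two properties is virtually abelian. The reason is that, on a subgroup of finite index, the minor belonging to the top eigenspace of an element with positive eigenvalues is a character. Commutators therefore have no eigenvalues off the unit circle. In Section \ref{sec:abelian} we read off the interdefinability.

\medskip\noindent Several ingredients come from earlier work. Lemma \ref{lem:diag} is a compressed form of \cite[Lemma 4.1]{HWX}. Lemma \ref{lem:eigen} extends to all $\Gamma$ an argument given for abelian $\Gamma$ in \cite[Proposition 6.2]{HWX}, and Section \ref{sec:abelian} is essentially the remainder of that argument. The coding in Lemma \ref{lem:sparse} is a variant of \cite[Lemma 2.1]{H10}. The idea of studying the eigenvalues of $b^kg$ as $k\to\infty$ is familiar from work on the non-arithmeticity of spectra of linear groups; see Benoist \cite{Benoist} and Guivarc'h and Urban \cite{GU}, and for recent work on that subject \cite{GQX,OS}. Proposition \ref{prop:abelian} belongs to the same circle of results, and its statement may well be known to specialists. What we contribute is its direct proof, which needs no irreducible representations, proximal elements, or structure theory, and its use for Theorem A.

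\section{Notation and Conventions}

\noindent We allow parameters in definitions. \textbf{Semialgebraic} means definable in $\Rbar$, and structures on $\R$ are \textbf{interdefinable} when they have the same definable sets. A group is \textbf{virtually abelian} when it has an abelian subgroup of finite index. We denote the identity matrix by $I$, the commutator $ghg^{-1}h^{-1}$ by $[g,h]$, the unit circle in $\C$ by $\U$, and the group of $m$th roots of unity by $\U_m$. A \textbf{regular function} on $\Gl_n(\C)\times\Gl_n(\C)$ is a polynomial in the entries of $g,h,g^{-1},h^{-1}$.

\section{Linear Groups}\label{sec:linear}

\noindent This section involves no logic. Fix an integer $m\geq 1$ and a real $\lambda>1$, and put
$$\Lambda:=\U_m\lambda^{\Z},\qquad \Lambda_0:=\Lambda\cup\{0\}.$$
The set $\Lambda_0$ is closed in $\C$ and closed under multiplication, and each of its nonzero points is isolated.

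\medskip\noindent Call a subgroup $G$ of $\Gl_n(\C)$ \textbf{connected} if, whenever a finite product of regular functions vanishes on $G\times G$, one of the factors vanishes on $G\times G$. This says that $G\times G$ is irreducible in the Zariski topology.

\begin{fact}\label{fact:conn}
Every subgroup $G$ of $\Gl_n(\C)$ has a connected subgroup of finite index.
\end{fact}

\noindent This is standard. The Zariski closure $H$ of $G$ is an algebraic group, and its identity component $H^\circ$ is an irreducible open subgroup of finite index. Hence $G^\circ:=G\cap H^\circ$ has finite index in $G$ and is dense in $H^\circ$, so $G^\circ\times G^\circ$ is dense in the irreducible variety $H^\circ\times H^\circ$. See \cite[1.4, 7.3, 7.4]{Humphreys}.

\begin{lem}\label{lem:char}
Let $G$ be a connected subgroup of $\Gl_n(\C)$ whose elements have all their eigenvalues in $\Lambda$. Let $b\in G$ be diagonalizable with eigenvalues in $\lambda^\Z$, let $\rho$ be its largest eigenvalue, and let $d$ be the multiplicity of $\rho$. Then there is a homomorphism $\chi:G\to\C^\times$ with $\chi(b)=\rho^d$.
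\end{lem}

\begin{proof}
After a change of basis, $b=\rho\, t(\lambda^{-1})$, where
$$t(s):=\diag(1,\ldots,1,s^{e_{d+1}},\ldots,s^{e_n})$$
and the $e_i$ are positive integers. Thus $t(\lambda^{-k})=\rho^{-k}b^k$ for all $k\geq 0$. For an $n$-by-$n$ matrix $x$, let $x_+$ be its upper left $d$-by-$d$ block, and set $\chi(x):=\det x_+$. Then $\chi(I)=1$ and $\chi(b)=\rho^d$.

We first check that $\chi(g)\in\Lambda_0$ for all $g\in G$. The matrices $t(\lambda^{-k})g=\rho^{-k}b^kg$ have their eigenvalues in $\Lambda$, and they converge to
$$t(0)g=\begin{pmatrix} g_+ & *\\ 0&0\end{pmatrix}.$$
By continuity of eigenvalues, the eigenvalues of $g_+$ lie in $\Lambda_0$. So does their product $\chi(g)$.

Now let $g,h\in G$ and consider the polynomial $p(s):=\chi(g\,t(s)\,h)$. Since $t(1)=I$ and $(g\,t(0)\,h)_+=g_+h_+$, we have
$$p(1)=\chi(gh),\qquad p(0)=\chi(g)\chi(h),\qquad p(\lambda^{-k})=\rho^{-dk}\chi(gb^kh)\in\Lambda_0 .$$
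Suppose $p(0)\neq 0$. Then $p(0)$ is an isolated point of $\Lambda_0$, so $p(\lambda^{-k})=p(0)$ for all large $k$. Hence $p$ is constant, and in particular $p(1)=p(0)$. We have shown that
$$\chi(g)\,\chi(h)\,\big(\chi(gh)-\chi(g)\chi(h)\big)=0\quad\text{for all }g,h\in G.$$
The first two factors are nonzero at $(I,I)$, so by connectedness the third vanishes on $G\times G$. Thus $\chi$ is multiplicative on $G$, and it has no zeros there because $\chi(g)\chi(g^{-1})=1$.
\end{proof}

\begin{prop}\label{prop:abelian}
Let $G$ be a subgroup of $\Gl_n(\C)$ all of whose elements are diagonalizable with eigenvalues in $\Lambda$. Then $G$ is virtually abelian.
\end{prop}

\begin{proof}
By Fact \ref{fact:conn} it is enough to show that $G$ is abelian when it is connected. Let $g,h\in G$ and apply Lemma \ref{lem:char} to $b:=[g,h]^m$, whose eigenvalues lie in $\lambda^\Z$. Since $\C^\times$ is abelian, $\rho^d=\chi(b)=1$. So the eigenvalues of $b$ lie in $(0,1]$, and as $\det b=1$ they all equal $1$. Therefore the eigenvalues of $[g,h]$ lie in $\U_m$.

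It follows that the regular function $\tr[g,h]$ takes only finitely many values $c_1,\ldots,c_r$ on $G\times G$. Applying connectedness to $\prod_i(\tr[g,h]-c_i)$, we see that it is constant there, and evaluating at $(I,I)$ shows that the constant is $n$. If $n$ elements of $\U$ have sum $n$, they all equal $1$. So $1$ is the only eigenvalue of the diagonalizable matrix $[g,h]$, and $[g,h]=I$.
\end{proof}

\section{Eigenvalues}\label{sec:eigen}

\noindent For the rest of the paper, $\Gamma$ is a discrete subgroup of $\Gl_n(\C)$ such that $(\Rbar,\Gamma)$ does not define $\Z$. We begin by transferring Fact \ref{fact:hier} to $\Gamma$.

\begin{lem}\label{lem:sparse}
If $F:\Gl_n(\C)\times\Gl_n(\C)\to\R$ is semialgebraic, then $F(\Gamma\times\Gamma)$ is nowhere dense.
\end{lem}

\begin{proof}
A discrete subgroup is closed, so $\Gamma$ has finite intersection with each compact subset of $\Gl_n(\C)$. In particular $\Gamma$ is countable. Regard $(g,g^{-1})$ as a point of $\R^{4n^2}$. Since countably many hyperplanes do not cover $\R^{4n^2}$, there is a point $q$ for which the Euclidean distance $\delta(g):=\|(g,g^{-1})-q\|$ is injective on $\Gamma$. Each set $\{g\in\Gl_n(\C):\delta(g)\leq r\}$ is compact, so $D:=\delta(\Gamma)$ is closed and discrete. The function $f:D^2\to\R$ given by $f(\delta(g),\delta(h)):=F(g,h)$ for $g,h\in\Gamma$ is definable in $(\Rbar,\Gamma)$. By Fact \ref{fact:hier} its image $F(\Gamma\times\Gamma)$ is nowhere dense.
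\end{proof}

\begin{lem}\label{lem:diag}
Every element of $\Gamma$ is diagonalizable.
\end{lem}

\begin{proof}
Suppose $a\in\Gamma$ is not. A nontrivial Jordan block yields $\zeta\in\C^\times$ and linearly independent $v,w\in\C^n$ with $aw=\zeta w$ and $av=\zeta(v+w)$. Then $a^kv=\zeta^k(v+kw)$ for $k\geq 1$. Extend $v,w$ to a basis, and let $x(g)$ and $y(g)$ be the coefficients of $v$ and $w$ in $gv$. Set
$$F(g,h):=\left|\frac{y(g)\,x(h)}{x(g)\,y(h)}\right|,$$
with value $0$ where the denominator vanishes. Then $F(a^k,a^l)=k/l$ for all $k,l\geq 1$, contrary to Lemma \ref{lem:sparse}.
\end{proof}

\noindent Let $E$ be the set of all eigenvalues of elements of $\Gamma$, and let $A:=\{|z|:z\in E\}$. Both sets are definable in $(\Rbar,\Gamma)$ and closed under integer powers.

\begin{lem}\label{lem:eigen}
There are $m\geq1$ and $\lambda>1$ such that $E\subseteq\U_m\lambda^\Z$.
\end{lem}

\begin{proof}
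Listing the eigenvalues of $g$ in the lexicographic order of $\R^2$ gives semialgebraic functions $z_1(g),\ldots,z_n(g)$. Apply Lemma \ref{lem:sparse} to the finitely many functions $\operatorname{Re}(z_i(g)/|z_i(g)|)$ and $|z_i(g)z_j(h)|$. It follows that $Y_1:=\{z/|z|:z\in E\}$ is not dense in $\U$, and that $A\cdot A$ is nowhere dense in $\R$.

Fix $\alpha>1$, chosen from $A$ unless $A=\{1\}$. Let $Y_2$ be the image of $A$ under the open map $\R_{>0}\to\U$, $x\mapsto\exp(2\pi i\log_\alpha x)$. Then $Y_2$ is not dense in $\U$: either $Y_2=\{1\}$, or its preimage $\alpha^\Z A$ is contained in $A\cdot A$.

So there is $\varepsilon>0$ such that each of $Y_1$ and $Y_2$ misses an open arc of length $\varepsilon$. A subgroup of $\U$ with more than $2\pi/\varepsilon$ elements meets every such arc. As $Y_1$ and $Y_2$ are closed under integer powers, their elements have order at most $2\pi/\varepsilon$. Hence $Y_1\cup Y_2\subseteq\U_m$ for some $m$, and $\lambda:=\alpha^{1/m}$ is as required.
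\end{proof}

\section{The virtually abelian case}\label{sec:abelian}

\noindent Only the virtually abelian case now remains.

\begin{proof}[Proof of Theorem A]
Suppose that $\Gamma$ is infinite and discrete and that $(\Rbar,\Gamma)$ does not define $\Z$. Take $m$ and $\lambda$ from Lemma \ref{lem:eigen}. By Lemma \ref{lem:diag} and Proposition \ref{prop:abelian}, $\Gamma$ has an abelian subgroup $\Gamma'$ of finite index. This proves the last assertion of the theorem. We show that $(\Rbar,\Gamma)$ and $(\Rbar,\lambda^\Z)$ are interdefinable.

Commuting diagonalizable matrices are simultaneously diagonalizable, and conjugating $\Gamma$ changes neither the definable sets nor $E$. So we may assume that $\Gamma'$ is a group of diagonal matrices, and view it as a subgroup of $(\U_m\lambda^\Z)^n$. Then $\Delta:=\Gamma'\cap(\lambda^\Z)^n$ has finite index in $\Gamma$.

As a subgroup of $(\lambda^\Z)^n\cong\Z^n$, the group $\Delta$ is a product of finitely many cyclic groups. Each of these has the form
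$$\{\diag(s^{k_1},\ldots,s^{k_n}):s\in\lambda^\Z\}$$
with $k_1,\ldots,k_n\in\Z$. Hence $(\Rbar,\lambda^\Z)$ defines $\Delta$. It also defines $\Gamma$, which is a finite union of cosets of $\Delta$.

Conversely, $\Delta$ is nontrivial because $\Gamma$ is infinite. So $(\lambda^l)^\Z\subseteq A\subseteq\lambda^\Z$ for some $l\geq1$, and therefore
$$\lambda^\Z=A\cup\lambda A\cup\cdots\cup\lambda^{l-1}A$$
is definable in $(\Rbar,\Gamma)$.
\end{proof}

\end{document}
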